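# Groupspaces are cosimplicial higher groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szegedy proved that a $k$-step groupspace is an iterated principal bundle whose structure groups $G_j$ are abelian for $j\ge2$. He left open which bundles occur and how groupspaces are related to $n$-groups. We answer both questions. Each $G_j$ is a module over $G_1^{\,j}$, and the bundles are classified by a twisted cohomology group. The category of pointed $k$-step groupspaces is equivalent to an explicit category of cosimplicial $k$-groups. We also show that a compact $k$-step groupspace with $G_1,\dots,G_{\lceil k/2\rceil}$ connected is a central product of a semisimple group and a nilspace. None of these connectedness hypotheses can be dropped.

## 1. Introduction

### Definitions and known results

A *cube morphism* $\{0,1\}^m\to\{0,1\}^n$ is a map whose coordinates are of the form $0$, $1$, $v_j$ or $1-v_j$, with the indices $j$ in weakly increasing order. A *groupspace* [Sz] is a nonempty set $X$ with sets of *cubes* $C^n(X)\subseteq X^{\{0,1\}^n}$ satisfying three axioms:

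* Cubes are closed under precomposition with cube morphisms.
* Every pair of points is a $1$-cube.
* Every map on $\{0,1\}^n\setminus\{1^n\}$ whose $n$ facets $v_i=0$ are cubes extends to a cube.

It is *$k$-step* if the extension is unique for $n=k+1$. It is a *nilspace* if cubes are also closed under permutations of coordinates. Morphisms are cube-preserving maps.

A group $G$ gives a groupspace $\mathcal D_1(G)$ with cubes $g_0g_1^{v_1}\cdots g_n^{v_n}$. An abelian group $A$ gives a nilspace $\mathcal D_k(A)$ whose cubes are the sums of functions of at most $k$ coordinates. Equivalently, the alternating sum $\sigma(f)=\sum_v(-1)^{|v|}f(v)$ vanishes on every $(k+1)$-dimensional face.

The main theorem of [Sz] says that a $k$-step groupspace has a canonical tower
$$X=X_k\to X_{k-1}\to\dots\to X_1\cong\mathcal D_1(G_1)\to X_0=*.$$
For $j\ge 2$, the map $X_j\to X_{j-1}$ is a principal bundle for an abelian group $G_j$, with fibres $\mathcal D_j(G_j)$. That paper notes that a complete description needs further cohomological information, and leaves the relation with $n$-groups to future research. I know of no later improvement for groupspaces.

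More is known for nilspaces. Antolín Camarena and Szegedy classified their extensions by cocycles, and proved that compact nilspaces whose structure groups are tori are nilmanifolds [AS]; see also [C, GMV]. Bihlmaier and Ruoff gave a categorical proof of the bundle theorem for nilspaces [BR1]. They also constructed a faithful functor from nilspaces to Kan complexes that takes structure groups to homotopy groups [BR2]. All these results assume permutation symmetry.

### The algebraic classification

If the facet $v_i=1$ of $c$ equals the facet $v_i=0$ of $c'$, the *concatenation* $c\boxplus_ic'$ has the facet $v_i=0$ of $c$ and the facet $v_i=1$ of $c'$.

Let $k\ge2$, and let $Y$ be a $(k-1)$-step groupspace. Write $y\mapsto\bar y$ for the projection to $Y_1=\mathcal D_1(G)$. Let $A$ be a module over the direct power $G^k$. For $1\le i\le k+1$ put
$$\lambda_i(g)=(g,\dots,g,1,\dots,1)\in G^k\qquad(i-1\text{ copies of }g).$$
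For $c\in C^{k+1}(Y)$ with $\bar c(v)=g_0g_1^{v_1}\cdots g_{k+1}^{v_{k+1}}$, and $f:\{0,1\}^{k+1}\to A$, put
$$\theta_c(v)=\lambda_1(g_1^{v_1})\cdots\lambda_{k+1}(g_{k+1}^{v_{k+1}}),\qquad \sigma_c(f)=\sum_v(-1)^{|v|}\theta_c(v)f(v).$$
A *cocycle* is a map $\rho:C^{k+1}(Y)\to A$ such that
$$\rho(c\boxplus_ic')=\rho(c)+\theta_c(e_i)\rho(c'),\tag{1}$$
where $e_i$ is the $i$-th unit vector. The *coboundaries* are the cocycles $c\mapsto\sigma_c(b\circ c)$ with $b:Y\to A$. Denote the quotient group by $\mathcal H^k(Y;A)$.

Let $Y\times_\rho A$ be the set $Y\times A$ with the following cubes: $(c,f)$ is a cube if $c$ is a cube and $\sigma_{c|F}(f|F)=\rho(c|F)$ for every $(k+1)$-dimensional face $F$.

**Theorem A.** Let $k\ge2$.

1. For every $Y$, $A$ and $\rho$ as above, $Y\times_\rho A$ is a $k$-step groupspace with $(k-1)$-step factor $Y$.
2. Every $k$-step groupspace is isomorphic to one of these.
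3. $Y\times_\rho A\cong Y'\times_{\rho'}A'$ if and only if some isomorphism $Y\to Y'$ and some compatible module isomorphism $A\to A'$ carry $[\rho]$ to $[\rho']$.

The module structure is a new invariant, and it is trivial for nilspaces. For $k=2$ the classification can be stated in classical terms.

**Corollary A′.** Isomorphism classes of pointed $2$-step groupspaces correspond bijectively to isomorphism classes of triples $(G,A,\xi)$. Here $G$ is a group, $A$ is a $G\times G$-module, and $\xi$ lies in the relative group cohomology
$$H^3\big(G\times G,\ \{G\times1,\ 1\times G,\ \operatorname{diag}G\};\ A\big).$$

### The relation with higher groups

A *grid* in $X$ is a map $f:T_1\times\dots\times T_n\to X$, with each $T_i$ finite and nonempty, all of whose *boxes*
$$v\mapsto f(t_1(v_1),\dots,t_n(v_n)),\qquad t_i:\{0,1\}\to T_i,$$
are cubes. Write $[n]=\{0,\dots,n\}$. Let $B^nX$ be the simplicial set whose $p$-simplices are the grids $[p]^{[n]}\to X$. A monotone map $\alpha:[m]\to[n]$ acts by $(\alpha_*f)(t)=f(t\circ\alpha)$. This makes $BX$ a cosimplicial space, coaugmented by the set $B^{-1}X=X$.

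We work in the $\infty$-category of spaces, so limits and fibres are homotopy limits and homotopy fibres. For a cosimplicial space $K$, write $\operatorname{Tot}K$ for its limit. The *matching space* $M^nK$ is the limit of the $K^m$ over the surjections $[n]\to[m]$ with $m<n$. Call $K$ *$k$-pure* if the map $K^n\to M^nK$

* is an equivalence for $n=0$ and for $n>k$, and
* has Eilenberg–Mac Lane spaces $K(\pi,n)$ as its fibres for $1\le n\le k$.

As usual, a *$k$-group* is a pointed connected space with $\pi_j=0$ for $j>k$. For a cosimplicial group $\Gamma$, let $N^n\Gamma\le\Gamma^n$ be the intersection of the kernels of the codegeneracies.

**Theorem B.** The functor $B$ is an equivalence from the category of $k$-step groupspaces to the $\infty$-category of $k$-pure cosimplicial spaces. It induces an equivalence
$$\{\text{pointed $k$-step groupspaces}\}\simeq\{\text{cosimplicial $k$-groups $K$ with }N^n\pi_jK=0\text{ for }n\ne j\}.$$
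Moreover:

* $X\simeq\operatorname{Tot}BX$;
* $B^n$ takes Szegedy's tower to the Postnikov tower of $B^nX$;
* $G_j=\pi_j(B^jX)$, and the module structure in Theorem A is the action of $\pi_1(B^jX)=G_1^{\,j}$.

Thus $B$ is full as well as faithful, and its image is known exactly. It is a different functor from that of [BR2].

### Compact groupspaces

A groupspace is *compact* if it is a compact Hausdorff space and its cube sets are closed. Its structure groups are then compact groups (§6). A *translation* of a nilspace is a bijection that preserves cubes when applied to the vertices of any one facet.

**Theorem C.** Let $X$ be a compact $k$-step groupspace with $G_1,\dots,G_{\lceil k/2\rceil}$ connected. Then
$$X\cong(\mathcal D_1(S)\times\mathcal N)/Z$$
as compact groupspaces. Here $S$ is a product of simply connected simple compact Lie groups, and $\mathcal N$ is a compact $k$-step nilspace. The group $Z$ is a closed central subgroup of $S$, acting on $S$ by multiplication and on $\mathcal N$ by translations. If $G_1$ is abelian, then $X$ is itself a nilspace.

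For every $k\ge2$, the conclusion can fail if any one of the connectedness hypotheses is dropped.

The structure groups of $\mathcal N$ are the identity component of the centre of $G_1$, and $G_2,\dots,G_k$. Combining this with the theorem of [AS] quoted above gives the following. *A compact metrizable finite-step groupspace whose structure groups are connected Lie groups is the quotient, by a finite group, of the product of a compact semisimple Lie group and a nilmanifold.*

**Sources of ideas.** Cubical cocycles, the subdivision in Lemma 2 and averaging of cocycles come from nilspace theory [AS, C]. Each $B^nX$ is the classifying space of a multiple groupoid, a construction used by Loday to model homotopy types [Lo].

## 2. Preliminaries

We use the following facts from [Sz, §§7–8, 12–15].

* **(F1)** Concatenations of cubes are cubes.
* **(F2)** $X_j$ is obtained by identifying points that complete a common $(j+1)$-dimensional corner. It is $j$-step, and its cubes are the images of cubes of $X$. For $n\le j+1$, a map $\{0,1\}^n\to X$ is a cube if and only if its image in $X_j$ is.
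* **(F3)** If $X$ is $k$-step and $n\ge k+1$, a map $\{0,1\}^n\to X$ is a cube if and only if all its $(k+1)$-faces are.
* **(F4)** $X_1\cong\mathcal D_1(G_1)$, and morphisms between such spaces are homomorphisms composed with translations. For $j\geq2$, each fibre of $X_j\to X_{j-1}$ is isomorphic to $\mathcal D_j$ of an abelian group.

Write $[p,p']_i$ for the configuration with facets $p$ at $v_i=0$ and $p'$ at $v_i=1$. By (F1), "$[p,p']_i$ is a cube" is an equivalence relation on cubes $p,p'$.

A cube is *degenerate* if it is independent of some coordinate. An *untwisted $n$-cocycle* is a map from $C^n(X)$ to an abelian group that is additive under all concatenations. It vanishes on degenerate cubes and changes sign under reflections.

Fix a base point $r\in\prod T_i$. The *weight* of $t\in\prod T_i$ is the number of $i$ with $t_i\ne r_i$.

**Lemma 1.** Let $X$ be $k$-step, $k\geq1$, and let $c$ be a grid in $X_{k-1}$. Any choice of lifts of $c(t)$ at the points of weight at most $k$ extends uniquely to a grid in $X$ over $c$.

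*Proof.* For each $t$, consider the box spanned by $r$ and $t$ in the coordinates where they differ. If $t$ has weight at most $k$, its lift is a cube by (F2). Define the other values in order of increasing weight, by completing this box. Completion in dimensions at least $k+1$ is unique in both $X$ and $X_{k-1}$, so each value is forced and lies over $c(t)$. All other boxes arise from these by degeneracies, reflections and concatenations. ∎

In particular, a lift of a $(k+1)$-cube can be prescribed freely at all vertices but one, and is then determined.

**Lemma 2.** Let $q$ be a cube and let $F=\{v:v_j=1\text{ for }j\in J\}$, with $J\neq\emptyset$. Let $q^F$ be $q$ composed with the map that sets the coordinates in $J$ to $1$. Suppose $q'$ agrees with $q$ off $F$. Let $q''$ equal $q'$ on $F$ and $q^F$ off $F$.

If $q''$ is a cube, then so is $q'$, and $\omega(q')=\omega(q)+\omega(q'')$ for every untwisted cocycle $\omega$.

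*Proof.* Let the coordinates in $J$ range over $\{0,1,2\}$. Put $Q(t)=q(\min(t,1))$, except that $q'$ replaces $q$ when all coordinates in $J$ equal $2$. The unit cells of $Q$ are $q$, $q''$, and degenerate cubes obtained by freezing coordinates of $q$. Their concatenation is $q'$. ∎

## 3. Proof of Theorem A

The $j$-th component of $\theta_c(v)$ is $g_{j+1}^{v_{j+1}}\cdots g_{k+1}^{v_{k+1}}$. So if $u$ and $w$ differ only in coordinate $i$, then
$$\theta_c(u)^{-1}\theta_c(w)=\lambda_i\big(\bar c(u)^{-1}\bar c(w)\big).\tag{2}$$
For $c''=c\boxplus_ic'$ and $v_i=0$, this gives
$$\theta_{c''}(v)=\theta_c(v),\quad\theta_c(v+e_i)=\theta_c(e_i)\theta_{c'}(v),\quad\theta_{c''}(v+e_i)=\theta_c(e_i)\theta_{c'}(v+e_i).$$
Hence $(c,f)\mapsto\sigma_c(f)$ satisfies (1). So does the *defect*
$$\delta(c,f)=\sigma_c(f)-\rho(c).$$

### Part 1: the construction gives groupspaces

By (1), degenerate configurations have defect zero. Concatenating a configuration with its reflection then shows that reflections preserve vanishing of the defect.

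*Composition.* Let $q=(c,f)$ be an $n$-cube of $Y\times_\rho A$. We must show that $\delta(q\circ\varphi)=0$ for each cube morphism $\varphi:\{0,1\}^{k+1}\to\{0,1\}^n$. We use induction on the number of nonconstant coordinates of $\varphi$.

If some variable does not occur, $q\circ\varphi$ is degenerate. If each occurs once, $q\circ\varphi$ is a reflected face of $q$. Otherwise some $v_i$ occurs at least twice. Obtain $\varphi'$ by setting one occurrence of $v_i$ to $0$, and $\varphi''$ by setting all the other occurrences to $1$. Both are cube morphisms with fewer nonconstant coordinates, and $\varphi=\varphi'\boxplus_i\varphi''$. Now apply (1).

*Completion.* Let $q=(c,f)$, where $c\in C^{k+2}(Y)$ has $\bar c(v)=g_0\prod g_i^{v_i}$ and $f$ is arbitrary. The diagonal $v_i=v_{i+1}$ of $q$ is a concatenation of two facets in two ways. Therefore
$$\delta(q|_{v_{i+1}=0})+\lambda_i(g_i)\,\delta(q|_{v_i=1})=\delta(q|_{v_i=0})+\lambda_i(g_{i+1})\,\delta(q|_{v_{i+1}=1}).\tag{3}$$
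So if all facets $v_i=0$ and one facet $v_i=1$ have defect zero, then all facets do.

Given an $n$-dimensional corner, choose any completion of its projection to $Y$. If $n\le k$, any value $f(1^n)$ works. Otherwise choose $f(1^n)$ so that one $(k+1)$-face containing $1^n$ has defect zero. Faces missing $1^n$ already have defect zero. Any two $(k+1)$-faces containing $1^n$ are joined by a chain of such faces in which neighbours lie in a common $(k+2)$-face. By (3), all of them have defect zero.

The completion is unique for $n=k+1$. Completing vertex by vertex also shows that every cube of $Y$ lifts. All lifts of $k$-cubes are cubes and $Y$ is $(k-1)$-step, so the $(k-1)$-step factor is $Y$.

### Part 2: every groupspace arises

Let $X$ be $k$-step and $Y=X_{k-1}$. By (F4), the fibre $X^y$ is a torsor under an abelian group $A_y$. This structure is intrinsic. Indeed, $x-x'-x''+x'''=0$ holds exactly when these four points on a $2$-face, with a constant elsewhere, form a $(k+1)$-cube. For $p:\{0,1\}^k\to X^y$, the element $\sigma(p)\in A_y$ is well defined.

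**Step 1: transport in each direction.** Fix $1\le i\le k+1$. For $p,p'$ in the same fibre, $[p,p']_i$ is a cube exactly when $\sigma(p)=\sigma(p')$. By Lemma 1, each $k$-cube $p'$ in $X^z$ forms a cube $[p,p']_i$ with some $p$ in $X^y$. We obtain bijections $\phi^i_{yz}:A_z\to A_y$ such that
$$[p,p']_i\text{ is a cube}\iff\sigma(p)=\phi^i_{yz}\,\sigma(p'),\tag{4}$$
and $\phi^i_{xy}\phi^i_{yz}=\phi^i_{xz}$.

These bijections are additive. In each fibre one can choose two concatenable $k$-cubes with any prescribed values of $\sigma$. Concatenating the resulting $(k+1)$-cubes proves additivity.

**Step 2: edge moves.** Let $q$ be a cube over $c\in C^{k+1}(Y)$, let $uw$ be an edge in direction $i$, and let $a\in A_{c(w)}$. Then adding $a$ at $w$ and $\phi^i_{c(u)c(w)}a$ at $u$ gives another cube. To see this, reflect so that the other coordinates of the edge are $1$, and apply Lemma 2 with $F=\{u,w\}$. The configuration $q''$ is a cube by (4).

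**Step 3: transport around a closed walk in $c$ is trivial.** A closed walk in $\{0,1\}^{k+1}$ has even length. Transport an element $a$ along it, using $\phi^i$ on edges in direction $i$, and call the result $a'$. Perform the corresponding edge moves with alternating signs. The net effect is to add $a-a'$ at a single vertex. By Lemma 1, $a=a'$.

**Step 4: the module structure.** Identify all the groups $A_y$ with one group $A$ by means of $\phi^1$, so that $\phi^1_{yz}=\mathrm{id}$. Let $s\in C^2(Y)$ and $i<j$. Step 3 for the cube $c(v)=s(v_i,v_j)$ gives
$$\phi^i_{s_{00}s_{10}}\phi^j_{s_{10}s_{11}}=\phi^j_{s_{00}s_{01}}\phi^i_{s_{01}s_{11}}.$$
By (F2), $s$ may be any lift of a square $(\bar s_{00},\bar s_{10},\bar s_{01},\bar s_{11})=(x,xg,xh,xgh)$.

Taking $i=1$ shows that $\phi^j_{yz}$ depends only on $\bar y^{-1}\bar z$. Thus $\phi^j_{yz}=\Lambda_j(\bar y^{-1}\bar z)$ for homomorphisms $\Lambda_j:G\to\operatorname{Aut}A$, with $\Lambda_1$ trivial. The identity above becomes
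$$\Lambda_j(h)^{-1}\Lambda_i(g)\Lambda_j(h)=\Lambda_i(h^{-1}gh)\qquad(i\le j),$$
the case $i=j$ being automatic.

Put $t_j(h)=\Lambda_j(h)^{-1}\Lambda_{j+1}(h)$ for $1\le j\le k$. For $i\le j$, the elements $\Lambda_j(h)$ and $\Lambda_{j+1}(h)$ conjugate $\Lambda_i(G)$ in the same way. So $t_j(h)$ centralizes $\Lambda_1(G),\dots,\Lambda_j(G)$. It follows that $t_j$ is a homomorphism and that its image commutes with that of $t_i$ for $i<j$. Hence $t_1,\dots,t_k$ make $A$ a $G^k$-module, on which $\lambda_i(g)$ acts as $\Lambda_i(g)$.

**Step 5: the cocycle.** Choose a point in each fibre to identify $X$ with $Y\times A$. Fix a cube $(c,f_0)$ over $c\in C^{k+1}(Y)$, and let $f$ be arbitrary. Edge moves along a spanning tree turn $f_0$ into a cube $f_1$ that agrees with $f$ away from the vertex $0$. By (2), these moves preserve $\sigma_c$. Hence
$$(c,f)\text{ is a cube}\iff f=f_1\iff\sigma_c(f)=\sigma_c(f_0).$$
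Put $\rho(c)=\sigma_c(f_0)$. Concatenable cubes have concatenable lifts by Lemma 1, so $\rho$ satisfies (1). By (F2) and (F3), $X=Y\times_\rho A$.

### Part 3: isomorphisms

In $Y\times_\rho A$, the transports defined by (4) are $\lambda_i(\bar y^{-1}\bar z)$, because $\rho$ vanishes on degenerate cubes.

An isomorphism induces an isomorphism $\alpha:Y\to Y'$ and is affine on each fibre. Its linear parts intertwine all the transports. The case $i=1$ shows that they equal a single map $\beta:A\to A'$. The subgroups $\lambda_i(G)$ generate $G^k$, so $\beta$ is equivariant along the isomorphism $G\to G'$ induced by $\alpha$.

The map therefore has the form $(y,a)\mapsto(\alpha y,\beta a+b(\alpha y))$. A map of this form is an isomorphism exactly when
$$\rho'(\alpha c)-\beta\rho(c)=\sigma_{\alpha c}(b\circ\alpha c)\quad\text{for all }c.\qquad∎$$

## 4. Extensions of a group

By Lemma 1, every grid in $\mathcal D_1(G)$ of dimension $n+1$ has a *presentation*
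$$c(t)=a_1(t_1)\cdots a_{n+1}(t_{n+1}).$$
Indeed, such products are grids [Sz, §4], and they take arbitrary values at the points of weight at most $1$. Normalizing $a_i(r_i)=1$ for $i\ge2$ shows that the presentation is unique up to the free action of $G^n$ given by
$$h\cdot(a_1,\dots,a_{n+1})=(a_1h_1^{-1},\ h_1a_2h_2^{-1},\ \dots,\ h_na_{n+1}).\tag{5}$$
For $n=k$, define $\Theta(a)\in G^k$ by $\Theta(a)_j=a_{j+1}\cdots a_{k+1}$. Then
$$\Theta(h\cdot a)=h\,\Theta(a),\qquad\theta_c(v)=\Theta(a(0))^{-1}\Theta(a(v)).\tag{6}$$
Let $I\subset\mathbb ZG$ be the augmentation ideal. Let $G^k$ act on $(\mathbb ZG)^{\otimes(k+1)}$ by (5).

**Proposition 3.** The group of cocycles on $\mathcal D_1(G)$ is isomorphic to $\operatorname{Hom}_{G^k}(I^{\otimes(k+1)},A)$. The coboundaries correspond to the maps that extend equivariantly to $(\mathbb ZG)^{\otimes(k+1)}$.

*Proof.* For a cube $c$ with presentation $a$, put
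$$R\Big(\bigotimes_i\big(a_i(0)-a_i(1)\big)\Big)=\Theta(a(0))\,\rho(c).$$
As an abelian group, $I$ is generated by the symbols $x-y$, subject to $(x-y)+(y-z)=x-z$. By (6), identity (1) is exactly this relation in the $i$-th factor, and $R$ is equivariant. The equivariant maps on $(\mathbb ZG)^{\otimes(k+1)}$ are $a\mapsto\Theta(a)\,b(a_1\cdots a_{k+1})$ with $b:G\to A$ arbitrary. By (6), they restrict to the coboundaries. ∎

*Proof of Corollary A′.* The tensor cube of the complex $\mathbb ZG\to\mathbb Z$ gives an exact sequence of $G^2$-modules
$$0\to I^{\otimes3}\to\mathbb Z[G^3]\to\mathbb Z[G^2]^{\oplus3}\to\mathbb Z[G]^{\oplus3}\xrightarrow{\ \varepsilon\ }\mathbb Z\to0.$$
Under (5), the modules $\mathbb Z[G^3]$ and $\mathbb Z[G^2]^{\oplus3}$ are free. The three copies of $\mathbb Z[G]$ are the permutation modules on the cosets of $1\times G$, $\operatorname{diag}G$ and $G\times1$. Proposition 3 therefore gives
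$$\mathcal H^2(\mathcal D_1(G);A)=\operatorname{Ext}^2_{G^2}(\ker\varepsilon,A).$$
This is the stated relative $H^3$ in the sense of Bieri and Eckmann [BE].

Now apply Theorem A. Pointed isomorphisms of first factors are group isomorphisms. Base points in the fibre can be matched by adding a constant to $b$, which does not change its coboundary. ∎

For comparison, $2$-groups are classified by a group $G$, a $G$-module $A$ and a class in $H^3(G;A)$ [MW]. For $G=\mathbb Z^2$ and $A=\mathbb Z$ there are finitely many $2$-groups. There are infinitely many groupspaces, since for the trivial action the relative $H^3$ is finitely generated and maps onto $H^3(\mathbb Z^4;\mathbb Z)=\mathbb Z^4$. So a single $k$-group with homotopy groups $G_j$ cannot replace the diagram in Theorem B.

## 5. Proof of Theorem B

We use three standard facts.

**(H1) Reedy induction** [Lu, §A.2.9]. This applies to cosimplicial spaces and to coaugmented ones. Extending a diagram $K$ from degrees $<n$ to degree $n$ amounts to factoring the canonical map from its latching space to its matching space as $L^nK\to K^n\to M^nK$. The extensions to degree $n$ of a map $P\to K$ form the space of diagonal fillers of the square from $L^nP\to P^n$ to $K^n\to M^nK$. In particular, maps into $K$ extend uniquely in degrees where $K^n\simeq M^nK$.

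**(H2)** [BK, X.6.3; GJ, Ch. VIII]. If $K$ is pointed with connected terms, then $M^nK$ is connected. The fibre of $K^n\to M^nK$ is connected, with homotopy groups $N^n\pi_jK$.

**(H3) Obstruction theory** [GJ, Ch. VI; Lu, §7.2.2]. Let $(P,L)$ be a CW pair whose relative cells have dimension at least $k+1$. Consider a fibration over $P$ with fibre $K(\pi,k)$, together with a section over $L$.

The space of extensions of the section to $P$ is contractible if it extends over each $(k+1)$-cell, and is empty otherwise. For $k\ge2$, the obstructions on these cells form a relative cellular cocycle with coefficients in the local system $\pi_k(\text{fibre})$. The local system and the class of this cocycle determine the fibration with its partial section up to equivalence.

The simplicial set $B^nX$ is the diagonal of the multisimplicial set of grids $[p_1]\times\dots\times[p_{n+1}]\to X$. The two have the same realization. We use the CW structure with one cell $\prod\Delta^{p_i}$ for each nondegenerate multisimplex.

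Throughout this section, $X$ is $k$-step and $\pi:X\to Y=X_{k-1}$ is the projection.

**Lemma 4.** The map $B^nX\to B^nY$ is a surjective Kan fibration, with fibre $B^n(X^y)$ over $y$.

*Proof.* A horn $\Lambda^p_r\to B^nX$ is a compatible family of grids on the sets $([p]\setminus\{j\})^{[n]}$, for $j\ne r$. All these sets contain the base point $(r,\dots,r)$. Given a filler in $B^nY$, lift it at the points of weight at most $k$, using the values of the horn wherever they are defined. Lemma 1 extends this to a grid. By uniqueness, that grid restricts to the horn. Surjectivity also follows from Lemma 1. ∎

**Lemma 5.** Let $X=\mathcal D_k(A)$, where $A$ may be nonabelian if $k=1$. Then $B^nX$ is a $K(A^{\binom nk},k)$, and $N^n\pi_kBX=0$ for $n\ne k$. Moreover, $X\to\operatorname{Tot}BX$ is an equivalence.

*Proof.* First let $k=1$ and write $G=A$. Let $EG$ be the contractible simplicial set $p\mapsto G^{[p]}$. By (5),
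$$B^nX=(EG)^{n+1}/G^n.$$
The codegeneracies multiply adjacent factors, so on $\pi_1=G^n$ they delete one coordinate. This proves the first two claims.

By (H2), $BX$ is $1$-pure. So $\operatorname{Tot}BX$ is the homotopy equalizer of the two cofaces $EG\to(EG)^2/G$. These lift to $x\mapsto(x,1)$ and $x\mapsto(1,x)$. The equalizer has one contractible component for each $h\in G$, consisting of a point $x$ and a path from $h\cdot(x,1)$ to $(1,x)$. The element $g\in X$ lands in the component $h=g$.

Now let $A$ be abelian. The simplicial group $E:p\mapsto\mathbb Z^{[p]}$ has normalized complex $\mathbb Z\xrightarrow{\sim}\mathbb Z$ in degrees $1,0$, and the constants give the degree $0$ part. The group of all $A$-valued functions is $U^n=A\otimes E^{\otimes(n+1)}$. Its total normalized complex is the acyclic complex $A\otimes(\mathbb Z\to\mathbb Z)^{\otimes(n+1)}$.

Let $D_j^n\subseteq U^n$ consist of the sums of functions of at most $j$ coordinates, so that $B^nX=D^n_k$. It corresponds to the part of this complex in degrees at most $j$. By Eilenberg–Zilber, the only homotopy group of $D_k^n$ is $\pi_k=A\otimes V^n$. Here $V^n=\pi_kB^n\mathcal D_k(\mathbb Z)$ is free of rank
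$$\sum_{j\le k}(-1)^{k-j}\binom{n+1}j=\binom nk.$$
The Dold–Kan decomposition $V^n\cong\bigoplus_m(N^mV)^{\binom nm}$ forces $N^mV=0$ for $m\ne k$. The same then holds for $A\otimes V$.

Finally, $D_0$ is the constant diagram $A$, and $D_0\to D_k$ is the coaugmentation. For $j\ge1$,
$$D_j/D_{j-1}=A\otimes C_{j-1}^\bullet\otimes(E/\mathbb Z)^{\otimes j},$$
where $C^n_m$ is the group of normalized $m$-chains of $\Delta^n$. Modulo the images of $d^1,\dots,d^n$, the only basis elements of $C_m^n$ that survive are $\mathrm{id}$ for $n=m$ and $d^0$ for $n=m+1$. So the normalized cochain complex of $C_m^\bullet$ is $\mathbb Z\xrightarrow{\sim}\mathbb Z$, and $\operatorname{Tot}(D_j/D_{j-1})$ is contractible. Since $\operatorname{Tot}$ preserves fibre sequences, $A\simeq\operatorname{Tot}D_k$. ∎

Lemmas 4 and 5 and induction on $k$ give the following for every $k$-step $X$ with a chosen base point:

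* $B^nX$ is connected, and its Postnikov stages are the $B^nX_j$.
* $\pi_jBX\cong\pi_jB\mathcal D_j(G_j)$ as cosimplicial groups. Hence $N^n\pi_jBX=0$ for $n\neq j$, and $BX$ is $k$-pure by (H2).
* $X\simeq\operatorname{Tot}BX$, by comparing fibres over $Y\simeq\operatorname{Tot}BY$.
* $B^nX\to B^nY$ is an equivalence for $0\le n<k$. For $n=k$ it is the matching map of $BX$.

### Cubes as obstructions

For any groupspace $W$, let $LW\subseteq B^kW$ consist of the grids that are independent of some coordinate. This is the latching space of the *coaugmented* diagram $BW$. Indeed, the subcomplexes of grids depending only on a set $J\subsetneq[k]$ of coordinates intersect as the sets $J$ do, so their homotopy colimit is their union.

The relative cells of $(B^kW,LW)$ have all $p_i\ge1$, and so have dimension at least $k+1$. Those of dimension $k+1$ are the nondegenerate $(k+1)$-cubes. Those of dimension $k+2$ are concatenable pairs $(c,c')$, and their faces outside $LW$ are among $c$, $c'$ and $c\boxplus_ic'$.

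For $k\ge2$, the universal cover of $B^kY$ consists of pairs $(c,a)$, where $c$ is a grid and $a$ is a presentation of $\bar c$. Its deck group is $G^k$. An equivariant relative $(k+1)$-cochain with values in a $G^k$-module $A$ has the form
$$(c,a)\mapsto\Theta(a(0))\,\rho(c),$$
with $\rho$ zero on degenerate cubes. By (6), it is a cellular cocycle exactly when $\rho$ satisfies (1).

**Lemma 6.** Let $q:\{0,1\}^{k+1}\to X$ lie over a cube $c$ of $Y$. By (F2), its facets define a lift $\partial q$ to $B^kX$ of the boundary of the cell $c$. This lift extends over the cell if and only if $q$ is a cube.

If $k\geq2$ and $X=Y\times_\rho A$, then the local system of $B^kX\to B^kY$ is $A$, and the obstruction to extending $\partial q$ is $\delta(q)$.

*Proof.* For $k=1$, the loop $\partial q$ is contractible exactly when it lifts to a closed loop in $EG\times EG$. Such a lift is a presentation of $q$.

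Let $k\ge2$, and put $U=U^k$ and $D=D^k_k$. The complex above shows that $U$ is contractible and that $U/D$ is a $K(A,k+1)$. Under the resulting isomorphism $\pi_kD\cong\pi_{k+1}(U/D)\cong A$, the boundary of a cell $u:\{0,1\}^{k+1}\to A$ has class $\sigma(u)$.

Pull $B^kX$ back to the universal cover of $B^kY$. In a multisimplex $(c,a,f)$, substitute $u(t)=\Theta(a(t))f(t)$. By (6), the cube equations prescribe the ordinary alternating sum of $u$ on each box. So the pullback is a principal $D$-bundle. A deck transformation $h$ acts by $(c,a,u)\mapsto(c,h\cdot a,hu)$, and hence the local system is $A$.

Give $c$ a presentation with $\Theta(a(0))=1$. Trivialize the bundle over this cell using a cube $(c,f_0)$ of $X$. For $q=(c,f)$, the lift $\partial q$ becomes the boundary of $v\mapsto\theta_c(v)(f-f_0)(v)$. Its class is $\sigma_c(f-f_0)=\delta(q)$. ∎

### Full faithfulness

Let $W$ be any groupspace. Restriction along the coaugmentation gives a map
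$$\operatorname{Map}(BW,BX)\to\operatorname{Map}(W,\operatorname{Tot}BX)\simeq X^W,$$
which sends $Bf$ to $f$. Its fibre $\Phi_X(f)$ over a function $f:W\to X$ is the space of extensions of $f$ to a map of coaugmented diagrams. It suffices to show that $\Phi_X(f)$ is contractible when $f$ is a morphism, and empty otherwise. We use induction on $k$, the case $k=0$ being trivial.

By (H1), the space of extensions of $f$ to degrees $<k$ is equivalent to $\Phi_Y(\pi f)$. If $\pi f$ is not a morphism, it is empty. Otherwise it is contractible, and by (F2) it contains the map $c\mapsto f\circ c$.

In the latter case, (H1) identifies $\Phi_X(f)$ with the space of lifts of $B^kW\to B^kY$ to $B^kX$ that extend $c\mapsto f\circ c$ on $LW$. By (H3) and Lemma 6, this space is contractible if $f$ preserves $(k+1)$-cubes, and empty otherwise. By (F2) and (F3), that condition says exactly that $f$ is a morphism.

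### Essential surjectivity

Let $K$ be $k$-pure. For $k=0$, it is a point. For $k=1$, (H1) shows that $K$ is determined by a space $K(G,1)$ with two marked points. This space is connected, so $K$ is determined by $G$, and $K\simeq B\mathcal D_1(G)$.

Let $k\ge2$. Extend the part of $K$ in degrees $<k$ by taking all later matching maps to be equivalences. The result is $(k-1)$-pure, so by induction it is $BY$ for a $(k-1)$-step groupspace $Y$. We obtain a map $K\to BY$ that is an equivalence in degrees $<k$. In degree $k$ it is the matching map of $K$, with fibre $K(A,k)$ for some $G^k$-module $A$.

By (H1), each fibre of $\operatorname{Tot}K\to\operatorname{Tot}BY$ is a space of fillers from $\partial\Delta^k\to\Delta^k$ to $K^k\to B^kY$. It is nonempty, because $K(A,k)$ is $(k-1)$-connected. So we can lift the coaugmentation $Y\to BY$ to $K$. By (H1) again, the resulting coaugmented diagram is determined by a factorization
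$$LY\to K^k\to B^kY$$
of the inclusion. This is a $K(A,k)$-fibration with a section over $LY$.

Write its obstruction cocycle as $-\rho$. We saw above that $\rho$ satisfies (1). So $X=Y\times_\rho A$ is a groupspace by Theorem A. Coaugment $BX$ by $y\mapsto(y,0)$. The corresponding factorization is $LY\to B^kX\to B^kY$, with section $c\mapsto(c,0)$.

By Lemma 6, its local system is $A$ and its obstruction cocycle is $\delta(c,0)=-\rho(c)$. By (H3), the two factorizations are equivalent. Hence $K\simeq BX$.

The pointed statement follows by passing to objects under the terminal object and applying (H2). The remaining assertions were proved in Lemma 6 and after Lemma 5. ∎

## 6. Proof of Theorem C

### Topological preliminaries

We repeatedly use that a map between compact Hausdorff spaces is continuous if its graph is closed.

The relations in (F2) are closed, so each $X_j$ is a compact groupspace. Unique completion is continuous, so $G_1$ is a compact group.

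For $k\ge2$, write $X=Y\times_\rho A$ as abstract groupspaces. Topologize $A$ as the fibre $x_0+A$ of a point $x_0$. For $x,x'$ in one fibre, let $p_{x,x'}$ be the $k$-cube equal to $x'$ at $0$ and to $x$ elsewhere. By (4),
$$[p_{x_0,x_0+a},\,p_{x,x'}]_i\text{ is a cube}\iff a=\lambda_i(\bar x_0^{-1}\bar x)(x'-x).$$
This is a closed condition. For $i=1$, it shows that $A$ is a compact group acting continuously on $X$. For the other $i$, it shows that the module structure is continuous. The dual of $A$ is discrete, so *the module structure is trivial when $G_1$ is connected*.

The defect $\delta(q)$ is also continuous. It is the unique element whose subtraction at the vertex $0$ makes $q$ a cube.

For an untwisted $n$-cocycle $\omega$ and an $(n+1)$-cube $c$, put
$$d\omega(c)=\omega(c|_{v_i=0})-\omega(c|_{v_i=1}).$$
As in (3), this does not depend on $i$.

### Symmetry is automatic

**Lemma 7.** Let $W$ be a compact $s$-step nilspace, with $s<n$, whose structure groups $G_j$ are connected for $j\le n/2$. Let $\omega$ be a continuous untwisted $n$-cocycle with values in a compact abelian group. If $d\omega=0$, then $\omega=0$.

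*Proof.* We use induction on $s$. For $s=0$, every $n$-cube is degenerate.

For $s\geq1$, it suffices to show that $\omega$ descends to $W_{s-1}$, since by Lemma 1 the descended function inherits all the hypotheses. Two cubes over the same cube of $W_{s-1}$ differ by a sum of functions $b1_F$, where $b\in G_s$ and $F$ is a face of codimension $s$. After reflecting, we may take $F$ as in Lemma 2. Then
$$\omega(c+b1_F)-\omega(c)=\omega(c^F+b1_F)=:\psi(e,b),$$
where $e=c|_F\in C^m(W)$ and $m=n-s\ge1$. We must show that $\psi=0$.

Since $d\omega=0$, we have $\psi(e,b)=\psi(e',b)$ whenever $[e,e']_1$ is a cube. This has two consequences. First, we may take $e'$ to be $e$ plus a constant, which gives
$$\psi(e,b+b')=\psi(e,b)+\psi(e+b,b')=\psi(e,b)+\psi(e,b').$$
Second, by (F2), $\psi(e,b)$ depends only on $b$ and the image of $e$ in $C^m(W_l)$, where $l=\min(m,s)\le n/2$.

The space $C^m(W_l)$ is connected, because the fibres of each map $C^m(W_j)\to C^m(W_{j-1})$ are powers of $G_j$. For a character $\chi$, the element $\chi\circ\psi(e,\cdot)$ of the discrete group $\widehat{G_s}$ varies continuously over this space. So it is constant. It is zero when $e$ is constant, since $c^F+b1_F$ is then degenerate. Hence $\psi=0$. ∎

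**Proposition 8.** Under the hypotheses of Theorem C, if $G_1$ is abelian then $X$ is a nilspace.

*Proof.* The case $k=1$ is clear. By induction, $X=Y\times_\rho A$ with $Y$ a nilspace and $\rho$ untwisted.

For a coordinate permutation $\tau$, put $\omega(c)=\rho(c)-\rho(c\circ\tau)$. This is an untwisted cocycle. It equals $\delta(q\circ\tau)$ for any cube $q$ over $c$, so it is continuous.

The function $d\rho$ is invariant under swapping coordinates $i$ and $i+1$: compute it in direction $i$ after the swap, and in direction $i+1$ before the swap. So it is invariant under all permutations. Computing $d\omega$ in the last direction gives
$$d\omega(c)=d\rho(c)-d\rho(c\circ(\tau\times\mathrm{id}))=0.$$
Lemma 7 with $n=k+1$ gives $\omega=0$. So the equations defining the cubes of $X$ are invariant under permutations. ∎

### Splitting off the semisimple part

Let $S$ be a product of simply connected simple compact Lie groups. By Gotô's theorem [HM, Ch. 9], every element of $S$ is a commutator. The factors are $2$-connected, so continuity of Čech cohomology gives $\check H^1(S;\mathbb Z)=\check H^2(S;\mathbb Z)=0$. The same holds for powers of $S$.

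**Lemma 9.**

1. A left-invariant untwisted $n$-cocycle on $\mathcal D_1(S)$, with $n\ge1$, is zero.
2. Every morphism from $\mathcal D_1(S)$ to a finite-step nilspace is constant.
3. Let $W$ be a groupspace and $\rho$ an untwisted $n$-cocycle on $\mathcal D_1(S)\times W$. If $\rho(c,c')=0$ whenever $c'$ is constant, then $\rho(c,c')=\rho(1,c')$ for all cubes $(c,c')$.

*Proof.* (1) In a presentation, fix $a_2,\dots,a_n$, and let $w(x,y)$ be the value of the cocycle when $a_1=(x,y)$. Then $w(x,y)+w(y,z)=w(x,z)$ and $w(gx,gy)=w(x,y)$. So $w(1,\cdot)$ is a homomorphism from a perfect group to an abelian group, and $w=0$.

(2) Working up the tower, it suffices to treat a morphism $b:\mathcal D_1(S)\to\mathcal D_j(A)$. We have $d^nb(c)=\sigma(b\circ c)$, so $d^{j+1}b=0$. If $d^{n+1}b=0$ with $n\geq1$, then $d^nb$ is left-invariant, and so is zero by part 1. Hence $db=0$.

(3) Say that $(c,c')$ has *type $J$* if $c$ depends only on the coordinates in $J$, and $c'$ only on the others. We show by downward induction that $\rho$ vanishes on each type $J\ne\emptyset$. The case $|J|=n$ is the hypothesis.

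Let $(c,c')$ have type $J$ with $|J|<n$, and let $g\in S$. Consider the cube $[(c,c'),(gc,c')]_1$. Its two facets in an original direction outside $J$ have types of size $|J|+1$. So $d\rho$ vanishes on it, and $\rho(gc,c')=\rho(c,c')$. If $J\ne\emptyset$, part 1 gives $\rho(c,c')=0$. If $J=\emptyset$, we get $\rho(c,c')=\rho(1,c')$.

Finally, an arbitrary cube $(c,c')$ is the concatenation of the unit cells of the grid
$$t\mapsto\big(c(\max(t-1,0)),\ c'(\min(t,1))\big),\qquad t\in\{0,1,2\}^n.$$
There is one cell of each type, and the cell of type $\emptyset$ is $(c(0),c')$. ∎

**Lemma 10.** Let $\rho$ be an untwisted $(j+1)$-cocycle on $\mathcal D_1(S)$ with values in a compact abelian group $A$. Suppose that $Q=\mathcal D_1(S)\times_\rho A$ is a compact groupspace for which the $A$-action and the projection to $S$ are continuous. Then $\rho$ is a coboundary.

*Proof.* Let $\chi:A\to\mathbb T=\mathbb R/\mathbb Z$ be a character. The circle bundle $Q\times_A\mathbb T\to S$ is locally trivial by Gleason's theorem [Gl]. It is trivial because $\check H^2(S;\mathbb Z)=0$. So there is a continuous $f:Q\to\mathbb T$ with $f(x+a)=f(x)+\chi(a)$.

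For a cube $q$ over $c$, put $r(c)=\sigma(f\circ q)$. This is a continuous cocycle cohomologous to $\chi\rho$. Since $C^{j+1}(\mathcal D_1(S))\cong S^{j+2}$ has $\check H^1=0$, it lifts to a continuous real function $\tilde r$ vanishing at the constant cube $1$. The space of concatenable pairs in each direction is the connected space $S^{j+3}$. So $\tilde r$ is also a cocycle.

Let $R$ correspond to $\tilde r$ as in Proposition 3. The Haar average
$$a\mapsto\int_{S^{j+1}}R\Big(\bigotimes_i(a_i-u_i)\Big)\,du$$
is invariant under (5), and its linear extension restricts to $R$. Hence $\tilde r$ is a coboundary, and so is $\chi\rho$.

Write $\chi\rho=d^{j+1}b_\chi$ with $b_\chi(1)=0$. By Lemma 9(2), $b_\chi$ is unique, and therefore additive in $\chi$. By Pontryagin duality, $b_\chi=\chi\circ b$ for some $b:S\to A$. Then $\rho=d^{j+1}b$. ∎

### The decomposition

Let $T$ be the identity component of the centre of $G_1$. By the structure theorem for compact connected groups [HM, Theorem 9.24], there are a group $S$ as above and a continuous surjective homomorphism $\mu:S\times T\to G_1$ that is the inclusion on $T$ and has central kernel $Z$. In particular, $Z$ embeds in the centre of $S$. Put
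$$X'_j=\{(s,t,x)\in S\times T\times X_j:\mu(s,t)=\bar x\},\qquad\mathcal N_j=\{(1,t,x)\in X_j'\},$$
with the cubes induced from $\mathcal D_1(S\times T)\times X_j$. Both towers arise by pulling back the cocycles of $X$. So they consist of compact groupspaces, by Theorem A. By Proposition 8, $\mathcal N=\mathcal N_k$ is a nilspace.

We show by induction that $X_j'\cong\mathcal D_1(S)\times\mathcal N_j$, by a homeomorphism over $S$ that is the identity on $\mathcal N_j$. This is clear for $j=1$.

For $j\geq2$, the space $X_j'$ is an untwisted extension of $\mathcal D_1(S)\times\mathcal N_{j-1}$ by $G_j$. By Lemma 10, we can choose a section for which the cocycle vanishes over each $S\times\{y\}$. Lemma 9(3) then gives the desired isomorphism of abstract groupspaces. It remains to show that its second component $P:X_j'\to\mathcal N_j$ is continuous.

Let $\Gamma$ be the free group on $x_0,\dots,x_j$, and let $w=[\dots[x_0,x_1],\dots,x_j]$. Then $w-1$ lies in the $(j+1)$-st power of the augmentation ideal of $\Gamma$. Let $\mathcal P$ be the set of morphisms $p:\mathcal D_1(\Gamma)\to X_j'$ with constant $\mathcal N_{j-1}$-component and with $p(1)\in\mathcal N_j$. This set is compact in the product topology. We claim that
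$$\operatorname{graph}P=\{(p(w),p(1)):p\in\mathcal P\}.$$

For $p\in\mathcal P$, the map $P\circ p$ is a morphism into a fibre $\mathcal D_j(G_j)$. Its linear extension therefore kills the $(j+1)$-st power of the augmentation ideal. So $P(p(w))=P(p(1))=p(1)$.

Conversely, by iterating Gotô's theorem, each $s\in S$ equals $\varphi(w)$ for some homomorphism $\varphi:\Gamma\to S$. Then $p(\gamma)=(\varphi(\gamma),y)$ accounts for the point $(s,y)$. This proves the claim. So the graph of $P$ is closed, and the induction is complete.

The group $Z$ acts on $X'_k$ by multiplying $(s,t)$. The quotient is $X$, and every cube of $X$ lifts. For $z\in Z$ and $y\in\mathcal N$, the morphism $s\mapsto P(z\cdot(s,y))$ is constant by Lemma 9(2). So $Z$ acts diagonally on $S\times\mathcal N$. Since $z$ is central, applying it on one facet preserves the cubes of $X'_k$, and hence those of $\mathcal N$. Thus $Z$ acts on $\mathcal N$ by translations.

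### Sharpness

Let $k\ge2$ and $1\le j\le\lceil k/2\rceil$. We construct a finite $k$-step groupspace that is not a nilspace, in which $G_j$ is the only nontrivial group among $G_1,\dots,G_{\lceil k/2\rceil}$. It cannot have the form in Theorem C, because finiteness would force $S=1$.

For $j=1$, take $\mathcal D_1(\mathbb Z/2)\times_0\mathbb Z/3$, with a nontrivial action of $(\mathbb Z/2)^k$. It is not a nilspace, since in a nilspace the transports (4) do not depend on $i$.

For $j\ge2$, take $Y=\mathcal D_j(\mathbb F_2)\times\mathcal D_{k+1-j}(\mathbb F_2)$, which is $(k-1)$-step. Its cubes are pairs $(f,g)$ of multilinear polynomials of degrees at most $j$ and $k+1-j$. Put
$$\rho(f,g)=(\text{coefficient of }v_1\cdots v_j\text{ in }f)\cdot(\text{coefficient of }v_{j+1}\cdots v_{k+1}\text{ in }g).$$
Under each concatenation, one factor is additive and the other is unchanged. So $\rho$ is a cocycle. It equals $1$ on $(v_1\cdots v_j,\ v_{j+1}\cdots v_{k+1})$, and equals $0$ after swapping $v_j$ and $v_{j+1}$. Hence $Y\times_\rho\mathbb F_2$ is not a nilspace. ∎

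## References

* [AS] O. Antolín Camarena, B. Szegedy, *Nilspaces, nilmanifolds and their morphisms*, arXiv:1009.3825.
* [BE] R. Bieri, B. Eckmann, *Relative homology and Poincaré duality for group pairs*, J. Pure Appl. Algebra 13 (1978).
* [BK] A. K. Bousfield, D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, 1972.
* [BR1] N. Bihlmaier, N. Ruoff, *A categorical approach to nilspace theory*, arXiv:2609.10415.
* [BR2] N. Bihlmaier, N. Ruoff, *From nilspace theory to simplicial homotopy theory*, arXiv:2609.10437.
* [C] P. Candela, *Notes on nilspaces: algebraic aspects* and *Notes on compact nilspaces*, Discrete Analysis 2017:15 and 2017:16.
* [GJ] P. Goerss, J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.
* [Gl] A. M. Gleason, *Spaces with a compact Lie group of transformations*, Proc. Amer. Math. Soc. 1 (1950).
* [GMV] Y. Gutman, F. Manners, P. Varjú, *The structure theory of nilspaces II: Representation as nilmanifolds*, arXiv:1605.08948.
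* [HM] K. H. Hofmann, S. A. Morris, *The Structure of Compact Groups*, de Gruyter.
* [Lo] J.-L. Loday, *Spaces with finitely many non-trivial homotopy groups*, J. Pure Appl. Algebra 24 (1982).
* [Lu] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
* [MW] S. Mac Lane, J. H. C. Whitehead, *On the 3-type of a complex*, Proc. Nat. Acad. Sci. USA 36 (1950).
* [Sz] B. Szegedy, *A higher-order generalization of group theory*, arXiv:2407.07815.
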